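\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Peak--Crater Exchange as the Origin of Lattice Dynamics
and Lindemann Melting in a Nonequilibrium Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Square patterns in a vertically oscillated granular layer are observed to
vibrate only in transverse $(1,\pm1)$ modes and to melt according to the
Lindemann criterion. We derive both properties from a model of the exchange
of peaks and craters in each driving cycle. The intact period-two patterns
of the model are precisely the parallelogram tilings made by sliding
$(1,\pm1)$ rows, and this family is attracting at any amplitude. All other
lattice modes are damped. On these tilings the Lindemann ratio measures
exactly the distance that grains must travel, so a finite range of flight
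gives a melting threshold independent of the wavenumbers excited.
\end{abstract}

\maketitle

A pattern far from onset can sometimes be treated as a collection of
interacting particles~\cite{umb}. Goldman {\em et al.}~\cite{gold} showed
this for the squares that form in a granular layer oscillated at frequency
$f_d$. The transverse modes in the $(1,\pm1)$ directions, denoted
$(1,\pm1)_T$, have the dispersion relation of a harmonic chain, and the
pattern melts when the Lindemann ratio reaches about $0.1$. In that work the
reduction to a chain was assumed, the absence of other modes was attributed
to stiff springs, and the melting criterion was empirical. The criterion is
puzzling, because it was devised for thermal crystals, whereas the granular
lattice is broken by one coherent mode.

Later simulations confirmed that the squares need friction with the
plate~\cite{moon}. Faraday patterns on liquids also have transverse
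modulations~\cite{milner,shani,domino}, whose speed at long wavelength has
been computed from surface tension~\cite{domino}. We know of no theory that
gives either the selection of modes throughout the Brillouin zone or the
melting criterion. In this Letter we obtain both from a process that strobed
images hide: the peaks are destroyed and rebuilt in every cycle. Our results
are exact statements about a model of this process. We report no new
experiments or simulations.

{\em Model.} We take a periodic square box with sides along the $(1,\pm1)$
directions of a lattice of peaks with lattice constant $a$. It holds an even
number $N\ge4$ of rows with spacing $b=a/\sqrt2$ ($N=32$ or $34$ in
Ref.~\cite{gold}). Positions are complex numbers $z_{jl}$, equal to $b(j+il)$
in the perfect pattern. Peaks occupy the sites with $j+l$ even and odd in
alternate cycles. Each peak thus has four parents, at $(j\pm1,l)$ and
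$(j,l\pm1)$. We call the lines of constant $l$ rows and those of constant $j$
columns.

As in the continuum model of Ref.~\cite{cerda}, each impact drives grains
away from the peaks. We assume that the peaks are identical, that each throws
its grains equally in all directions, and that the streams stick where they
meet. The grains then gather on the edges and vertices of the Voronoi diagram
of the parents, which resembles the observed network of lines and peaks. If
four parents are not on a circle, their vertex splits into the circumcenters
of two Delaunay triangles. Following the geometrical adhesion
model~\cite{adh}, we give each of these a mass proportional to the area of
its triangle, and we put the new peak at their center of mass. For either
splitting, this point is the intersection of the perpendicular bisectors of
the diagonals of the quadrilateral~\cite{ccm}. The new peak $z'_{jl}$
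therefore satisfies
\begin{equation}\label{rule}
\begin{split}
|z'_{jl}-z_{j+1,l}|&=|z'_{jl}-z_{j-1,l}|,\\
|z'_{jl}-z_{j,l+1}|&=|z'_{jl}-z_{j,l-1}|.
\end{split}
\end{equation}
We call Eq.~(\ref{rule}) the {\em exchange}. It has no adjustable parameter.

For a small displacement $u=(u_x,u_y)\propto e^{i(pj+ql)}$, the wavevector is
$(p,q)/b$ and the Brillouin zone is $|p|+|q|\le\pi$. Equation~(\ref{rule})
becomes
\begin{equation}\label{lin}
u'=Cu,\qquad C=\mathrm{diag}(\cos p,\cos q).
\end{equation}

At this order the details of the model hardly matter. Consider any
differentiable rule that fixes a peak from the positions of its parents and
respects translations and the symmetries of the square. By reflection
symmetry each parent enters with one radial and one tangential weight, and by
translation symmetry these are $(1-\eta)/2$ and $\eta/2$ for some $\eta$. A
$(1,1)_T$ mode is then multiplied by $1-2\eta\sin^2(q/2)$ in each cycle. The
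experiment finds persistent modes both at the zone edge and near mid-zone.
The factors there, $1-2\eta$ and $1-\eta$, both have unit modulus only for
$\eta=0$, which is Eq.~(\ref{lin}).

{\em Lattice pattern.} Two successive generations of peaks form a net of
quadrilateral tiles. Its edges $e=\Delta_jz$ and $g=\Delta_lz$, where
$\Delta$ is a forward difference, are the flights from parent to child. We
write $e\times g=\im(\bar eg)$. A net is {\em intact} if $\re e>0$,
$\im g>0$, and $e\times g>0$ at every corner of every tile. The tiles are
then convex and no edge has turned through a right angle. A net is
{\em steady} if it has period two under the exchange.

{\em Result 1. An intact net is steady if and only if}
\begin{equation}\label{family}
z_{jl}=X_j+Y_l,\quad |\Delta_jX|=R_1,\quad|\Delta_lY|=R_2,
\end{equation}
{\em with constants $R_1$ and $R_2$.}

These nets clearly satisfy Eq.~(\ref{rule}). Conversely, in a steady net
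$|e|$ depends only on $l$ and $|g|$ only on $j$. For each tile let
\[
w=\Delta_le=\Delta_jg,\quad P=\Delta_l\log e,\quad Q=\Delta_j\log g,
\]
with principal logarithms. Then $\re P$ depends only on $l$ and $\re Q$ only
on $j$, while $\sum_l\im P=\sum_j\im Q=0$ by periodicity. Hence
\begin{equation}\label{null}
\sum_{j,l}\im(P\bar Q)=\sum_{j,l}(\im P\,\re Q-\re P\,\im Q)=0 .
\end{equation}
On the other hand $P=\int_0^1w\,dt/(e+tw)$, and likewise for $Q$, so
\[
\im(P\bar Q)=|w|^2\!\int_0^1\!\!\int_0^1
\frac{(e+tw)\times(g+t'w)}{|e+tw|^2\,|g+t'w|^2}\,dt\,dt' .
\]
The numerator is affine in each of $t$ and $t'$ and is positive at the four
corners, so the integral is positive. Equation~(\ref{null}) forces $w=0$ on
every tile. Thus $e=e_j$ and $g=g_l$, and their lengths are constant. This
proves Eq.~(\ref{family}).

Write $Y_l=\xi_l+iy_l$ and $\delta_l=\xi_{l+1}-\xi_l$. The offsets $\xi_l$ of
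the rows determine their spacings $h_l=(R_2^2-\delta_l^2)^{1/2}$, and
$\sum_lh_l=Nb$ determines $R_2$. The same holds for the columns. The steady
patterns therefore form a smooth family of dimension $2N$, with the offsets
of the rows and columns as coordinates. These are the $(1,1)_T$ and
$(1,-1)_T$ displacements, continued to finite amplitude.

For $R_1=R_2$ the nets are rhombic tilings, whose two classes of vertices are
known to be each other's circumcenters~\cite{ks}. Such tilings also appear as
periodic points of Miquel dynamics~\cite{miquel}, and iteration of the
Voronoi construction was studied in Ref.~\cite{frank}. What is new here is
that Eq.~(\ref{family}) exhausts the steady states, and that the family is
stable.

{\em Lattice oscillation.} We now show that the exchange removes every small
displacement except sliding, however far the rows and columns have already
slid.

{\em Result 2. At every intact steady pattern, the linearized two-cycle map
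has the semisimple multiplier $1$ with multiplicity $2N$. Its eigenspace is
tangent to the family~(\ref{family}), and all other multipliers lie strictly
inside the unit circle.}

We regard $e_j$, $g_l$ and the perturbation $u$ as two-component vectors,
with a bilinear dot product. Applied at all $N^2$ sites, the linearized
exchange $u'=Mu$ is
\begin{equation}\label{M}
\begin{split}
(e_{j-1}+e_j)\cdot u'_{jl}&=e_j\cdot u_{j+1,l}+e_{j-1}\cdot u_{j-1,l},\\
(g_{l-1}+g_l)\cdot u'_{jl}&=g_l\cdot u_{j,l+1}+g_{l-1}\cdot u_{j,l-1}.
\end{split}
\end{equation}
This determines $u'$, because $e_j\times g_l>0$ for all $j$ and $l$.

Suppose first that $Mu=\lambda u$ with $u\ne0$ and $\lambda\neq\pm1$. We
separate variables as in two-parameter spectral theory~\cite{atk}. For
$n\in\mathbb{C}^2$ define a symmetric $N\times N$ matrix by
\begin{align*}
[A(n)v]_j={}&(n\cdot e_j)(\lambda v_j-v_{j+1})\\
&+(n\cdot e_{j-1})(\lambda v_j-v_{j-1}),
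\end{align*}
and define $B(n)$ in the same way from $g_l$.

There is an $n\neq0$ for which both matrices are singular. Both determinants
are homogeneous polynomials in $n$, so if one vanishes identically we take a
root of the other. Otherwise we choose a basis $n_1,n_2$ with $A(n_2)$ and
$B(n_2)$ invertible, and write $u=U_1n_1+U_2n_2$ with $N\times N$ arrays
$U_i$. Equation~(\ref{M}) reads
\[
A(n_1)U_1+A(n_2)U_2=0=U_1B(n_1)+U_2B(n_2).
\]
Thus $U_1\ne0$ and $A(n_2)^{-1}A(n_1)U_1=U_1B(n_1)B(n_2)^{-1}$. By
Sylvester's theorem the two matrices multiplying $U_1$ share an eigenvalue
$t$, and $n=n_1-tn_2$ is the required vector.

Let $v$ be a null vector of $A(n)$, and put
\[
G_\pm=\sum_j|v_{j+1}\pm v_j|^2e_j,\qquad\kappa=\frac{1-\lambda}{1+\lambda}.
\]
The equation $v^\dagger A(n)v=0$ says that $n\cdot(G_--\kappa G_+)=0$. A null
vector of $B(n)$ likewise gives $n\cdot(K_--\kappa K_+)=0$, where $K_\pm$ are
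nonnegative combinations of the $g_l$. The two vectors annihilated by $n$ are
linearly dependent, so
\begin{align*}
\kappa^2\,G_+\!\times K_+-\kappa\,(G_+\!\times K_-+G_-\!\times K_+)&\\
{}+G_-\!\times K_-&=0 .
\end{align*}
Each cross product is positive unless one of its factors is zero, and
$G_++G_-$ and $K_++K_-$ are nonzero. The quadratic is therefore
$c_2\kappa^2-c_1\kappa+c_0$, with the $c_i$ nonnegative and not all zero, and
with $c_1>0$ whenever $c_0c_2>0$. Every nonzero root of such a polynomial has
positive real part. Hence $\re\kappa>0$, that is, $|\lambda|<1$.

Now let $Mu=u$ with $u$ real. Then $e_j\cdot\Delta_ju$ depends only on $l$,
and $g_l\cdot\Delta_lu$ only on $j$. In complex notation, with
$w=\Delta_j\Delta_lu$, the quantities $P=w/e_j$ and $Q=w/g_l$ have the
properties that led to Eq.~(\ref{null}). Since
$\im(P\bar Q)=|w|^2\,e_j\times g_l/(R_1R_2)^2$, again $w=0$. So
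$u=\tilde X_j+\tilde Y_l$, with $e_j\cdot\Delta\tilde X$ and
$g_l\cdot\Delta\tilde Y$ constant. These vectors form the tangent space of
the family.

To exclude a Jordan block, note from Eq.~(\ref{M}) that $M$ conserves each of
\[
\Phi_l=\sum_j(e_{j-1}+e_j)\cdot u_{jl},\quad
\Psi_j=\sum_l(g_{l-1}+g_l)\cdot u_{jl}.
\]
A tangent vector in the range of $M-1$ therefore has $\Phi_l=\Psi_j=0$. As
$\sum_je_j=(Nb,0)$, the first condition makes $\tilde Y^x_l$ independent of
$l$. Then $g^y_l\Delta\tilde Y^y_l$ is constant. The constant is zero,
because $g_l^y>0$ and $\tilde Y$ is periodic. Thus $\tilde Y$ is constant,
and so is $\tilde X$. The conditions $\Phi_l=\Psi_j=0$ now give $u=0$.

Finally, conjugation by $(-1)^{j+l}$ turns $M$ into $-M$, so $-1$ is also
semisimple with multiplicity $2N$. The two-cycle map is $M^2$ restricted to
the even sites, and Result~2 follows.

A smooth manifold of fixed points whose remaining multipliers are inside the
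unit circle attracts each nearby orbit exponentially to one of its
points~\cite{aulbach}. Of the $N^2$ coordinates of the peaks, only $2N$
survive; for $N=34$ this is $68$ out of $1156$. Moreover, if only the rows
slide, the first line of Eq.~(\ref{rule}) leaves every offset $\xi_l$ exactly
unchanged. The one-dimensional description assumed in Ref.~\cite{gold} is
thus a consequence of the exchange.

{\em Dispersion relation.} The exchange provides no restoring force for
sliding. We therefore let the peaks move for a time $T=1/f_d$ between
exchanges according to
\[
\ddot u+\nu\dot u=-Du ,
\]
where $\nu$ represents friction with the plate and $D$ is the force matrix.
Equation~(\ref{lin}) then acts on both $u$ and $\dot u$. Springs between
nearest neighbors give
\begin{equation}\label{D}
D=\frac{\omega_{BZ}^2}{2}
\begin{pmatrix}1-\cos p\cos q&\sin p\sin q\\
\sin p\sin q&1-\cos p\cos q\end{pmatrix},
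\end{equation}
with $\omega_{BZ}=2\pi f_{BZ}$ and eigenvalues
$\omega_{BZ}^2\sin^2[(p\pm q)/2]$.

{\em Result 3. For any $D$ with the symmetry of the square lattice, the
exchange leaves the $(1,\pm1)_T$ modes unchanged. In each cycle it multiplies
the longitudinal $(1,\pm1)$ modes of wavenumber $k$ by $\cos(ka/\sqrt2)$, and
the $(1,0)$ and $(0,1)$ modes by $\cos(ka/2)$. For the springs~(\ref{D}),
with $\nu=0$ and $\omega_{BZ}T<\pi$, the $(1,\pm1)_T$ modes are the only ones
with $k\neq0$ that do not decay. Their frequency is}
\begin{equation}\label{disp}
f_L=f_{BZ}\,\bigl|\sin\bigl(ka/(2\sqrt2)\bigr)\bigr| .
\end{equation}

Equation~(\ref{disp}) is the measured relation, and the damped families are
those reported missing in Ref.~\cite{gold}. In the experiment
$\omega_{BZ}T\approx0.6$. (At the corner of the zone the longitudinal mode of
one direction is the transverse mode of the other.)

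To prove this, first take $p=0$, so that $q=ka/\sqrt2$. Mirror symmetry makes
$D$ diagonal, and $C=\mathrm{diag}(1,\cos q)$. The line $q=0$ is equivalent.
For $p=\pm q=ka/2$, $C$ is $\cos(ka/2)$ times the identity. This gives the
stated factors, and Eq.~(\ref{D}) gives Eq.~(\ref{disp}).

Elsewhere in the zone $\sin p\sin q\neq0$ and the matrix~(\ref{D}) is
positive definite. The energy $|\dot u|^2+u^\dagger Du$ is conserved between
exchanges. Computing $D-CDC$ shows that an exchange lowers it by
\begin{align*}
&|\dot u_x|^2\sin^2p+|\dot u_y|^2\sin^2q\\
&+\tfrac12\omega_{BZ}^2(1-\cos p\cos q)\,|u_x\sin p+u_y\sin q|^2 .
\end{align*}
No multiplier can therefore exceed $1$ in modulus. An eigenvector with
modulus $1$ loses no energy, so $\dot u=0$ at the end of each cycle, and
hence also at the start. Then $\sqrt D\sin(\sqrt D\,T)\,u(0)=0$. The
eigenvalues of $\sqrt D\,T$ lie in $(0,\pi)$, so $u(0)=0$. This completes the
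proof.

{\em Excitation of normal modes.} The factors in Result~3 are unchanged if
$D$ and $\nu$ depend on time. They therefore apply when the drive is
modulated, as in Ref.~\cite{gold}, where $f_d=32$~Hz and the response was at
$1$~Hz. Take $f_{BZ}=2$~Hz, the middle of the measured range. In a lattice of
springs alone, the longitudinal modes with $ka/\sqrt2=\pi/3$ along $(1,1)$
and $ka/2=\pi/6$ along $(1,0)$ would resonate together with the transverse
one. During one lattice oscillation the exchange multiplies them by $2^{-32}$
and $(3/4)^{16}\approx0.01$. The selection is weak only for wavevectors close
to a $(1,\pm1)$ axis, which include all very long waves.

The exchange represents the inelastic collisions, yet it takes nothing from
the $(1,\pm1)_T$ modes. In the model their only loss is friction with the
plate. This suggests why extra inelasticity could not replace that friction
in simulations~\cite{moon}.

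{\em Defect formation.} The Lindemann ratio is
$\gamma_M=\langle|u_m-u_n|^2\rangle/a^2$, where $u$ is now the displacement
from the perfect lattice and the average is over neighboring
peaks~\cite{bedanov}.

A single mode does not make peaks change neighbors at the observed value of
$\gamma_M$. Take a steady pattern in which only the rows slide, and cut each
cell of peaks along its diagonal in the row. The angles facing these
diagonals are at most $\pi/2$, because $R_2\ge b$. Those facing the other
edges are acute if $|\delta_l|<b$, and the triangulation is then Delaunay. A
sinusoidal mode has
$\max\delta_l^2\le2\langle\delta^2\rangle\le4b^2\gamma_M$, so the neighbors
are unchanged for $\gamma_M<1/4$.

Something else must fail first, and we take it to be the reach of the grains.
They fly for a limited time, so we assume that a peak can form only within a
distance $R_c$ of each parent. We call a longer edge a defect.

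{\em Lindemann melting criterion.} Define
\begin{equation}\label{gc}
\gamma_c=\frac{R_c^2}{a^2}-\frac12 .
\end{equation}
Let $\bar\gamma_M$ be the mean of $\gamma_M$ over the two generations in a
net. Let $\gamma_1=\langle|e-b|^2\rangle/a^2$ and
$\gamma_2=\langle|g-ib|^2\rangle/a^2$, which measure the distortion of the
two sets of edges.

{\em Result 4. (i) For any exchange rule and any motion, a net without
defects has $\bar\gamma_M\le2\gamma_c$. (ii) An intact steady pattern has
$\bar\gamma_M=\gamma_1+\gamma_2$, and it is free of defects if and only if
$\max(\gamma_1,\gamma_2)\le\gamma_c$. If only the rows slide, this condition
is}
\[
\gamma_M\le\gamma_c ,
\]
{\em whatever combination of wavenumbers is present.}

Each tile has one diagonal joining neighbors of the old generation and one
joining neighbors of the new, and every pair of neighbors occurs once. By
periodicity the mean squared distance between neighbors is
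$a^2(1+\gamma_M)$. Euler's quadrilateral identity states that the squared
sides of a tile sum to the squared diagonals plus $|w|^2$, where
$w=\Delta_j\Delta_lz$. Averaging over the tiles gives
\begin{equation}\label{euler}
\bar\gamma_M=\frac{2\langle R^2\rangle}{a^2}-1-\frac{\langle|w|^2\rangle}{2a^2},
\end{equation}
where $\langle R^2\rangle$ is the mean squared length of an edge. This proves
(i), and shows that only tilings by rhombi of side $R_c$ attain the bound.

In a steady pattern $w=0$, and by Result~1 the lengths $|e|$ and $|g|$ are
uniform. Since $\langle e\rangle=b$ and $\langle g\rangle=ib$,
\begin{equation}\label{R}
R_1^2=a^2(\tfrac12+\gamma_1),\qquad R_2^2=a^2(\tfrac12+\gamma_2).
\end{equation}
If only the rows slide, $\gamma_1=0$ and both generations have
$\gamma_M=\gamma_2$. With Eq.~(\ref{euler}), this proves (ii).

Equation~(\ref{R}) explains why an average over the lattice can decide a
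local failure without any thermal equilibration. The exchange equalizes the
flights, and their common length is fixed by the Lindemann ratio. The
observed threshold $\gamma_c=0.1$ corresponds to $R_c=0.775a$, which is
$9.5\%$ longer than the flight in the perfect pattern.

Part (ii) applies to an oscillating lattice only if the spacings of the rows
relax quickly. The next estimate needs no such assumption. Let the rows have
arbitrary offsets and heights, and put $H_l=(y_{l+1}-y_{l-1})/2$. Solving
Eq.~(\ref{rule}), we find that a new peak in row $l$ lies at a distance
$\rho_l$ from its parents in the adjacent rows, where
\[
\rho_l^2=H_l^2+\frac{\delta_l^2+\delta_{l-1}^2}{2}
+\left(\frac{\delta_l^2-\delta_{l-1}^2}{4H_l}\right)^{2}.
\]
Let $\gamma_T=\langle\delta^2\rangle/a^2$ be the transverse part of
$\gamma_M$. Since $\langle H\rangle=b$, we have
$\langle\rho^2\rangle\ge a^2(\frac12+\gamma_T)$. A defect therefore appears
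in any cycle in which $\gamma_T>\gamma_c$.

For motion with the symmetry of the zone-edge or mid-zone mode,
$\xi_{l+2}=\pm\xi_l$ and $H_l=b$. Then $\delta_l^2$ has period two, and in
every cycle
\[
\tfrac12+\gamma_T\le\rho_l^2/a^2\le\tfrac12+\gamma_T+\tfrac12\gamma_T^2 .
\]
With $\gamma_c=0.1$, the flights between rows go out of range between
$\gamma_T=0.095$ and $0.1$ for both modes, at any rate of growth.

{\em Conclusions.} Within one model of the exchange of peaks and craters, we
have derived the reduction of the square pattern to sliding rows, the damping
of all other modes, and a Lindemann criterion for coherent excitation. The
model assumes identical peaks, periodic boundaries and a sharp range of
flight, and it has not been derived from the dynamics of the grains. The
values of $f_{BZ}$ and $R_c$ are inputs, so the form of the criterion is
derived but the number $0.1$ is not. Nor does the model explain why
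particular modes are spontaneously excited at particular drives.

Several predictions can be tested by imaging every cycle instead of every
second one. The missing modes should decay by the factors in Result~3. In a
slowly sheared pattern the distances between successive generations should be
uniform and should obey Eq.~(\ref{R}). If rows and columns are excited
equally, the lattice should survive to twice the Lindemann ratio found for a
single branch. It would also be interesting to learn whether the same
exchange governs the transverse waves of Faraday patterns, whose crests and
troughs alternate in the same way.

\end{document}
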